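\documentclass[11pt,letterpaper]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\medskip\noindent\textbf{Proof.}}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1:}}{\hfill\rule{2mm}{2mm}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\SW}{\mathit{SW}}

\title{Social Welfare Bounds for Simultaneous Auctions\\ with Affiliated Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selling each item in its own first-price or second-price auction loses only a constant factor in welfare when bidders have independent subadditive valuations. We show that this guarantee fails under affiliation, the standard model of correlation in auction theory. With $n$ unit-demand bidders, each observing one bit of an affiliated signal vector, the Bayesian Price of Anarchy of both formats is at least $2^{\Omega(\sqrt{\log n})}$.

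The result extends in two ways. For first-price auctions, the same loss can be forced at every equilibrium. If a bidder's type is a vector of item values, and all values are jointly affiliated, the lower bound rises to $\Omega(n^{1/5})$.

We also identify correlations that are harmless. The Price of Anarchy is constant for subadditive bidders whenever each type has bounded influence on the marginal distributions of the others. For example, pairwise independence gives a bound of $4$ for first-price auctions.
\end{abstract}

\section{Introduction}

Many markets for heterogeneous goods are run as a collection of separate auctions. Each participant submits one bid per item, and each item goes to its highest bidder. The format is easy to operate, but it leaves the participants with a difficult problem. A buyer who needs one of several substitutes may get nothing if she bids on too few of them, and may pay for useless duplicates if she bids on too many.

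When valuations are independent, this difficulty costs little. For subadditive bidders, every Bayes-Nash equilibrium obtains half of the optimal welfare under first-price rules, and a quarter under second-price rules without overbidding \cite{FFGL13}. Independence is a strong assumption, however. Demand is driven by common causes, such as the quality of an item or the health of an industry. Under arbitrary correlation the welfare loss can be polynomial in the number of bidders \cite{BR11,FFGL13}.

Auction theory has a standard way to admit common causes without admitting every joint distribution. Values are assumed to be \emph{affiliated} \cite{MW82}, which means roughly that high values for some bidders make high values for the others more likely, whatever else is known. The known bad examples are far from affiliated: they give each buyer a random set of desirable items of a fixed size, so that interest in one item comes at the expense of another. The survey of Roughgarden, Syrgkanis and Tardos \cite{RST17} raises the problem of finding natural forms of correlation under which welfare guarantees survive, and affiliation is the first candidate: \emph{are simultaneous auctions approximately efficient when values are affiliated?}

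\paragraph{Results}

We answer this question in the negative. Our main result is a lower bound of $2^{\Omega(\sqrt{\log n})}$ on the Bayesian Price of Anarchy of simultaneous first-price and second-price auctions. This rules out polylogarithmic guarantees as well as constant ones. The bound holds in a very restricted model: bidders are unit-demand, each has a publicly known valuation if she is present, and the only uncertainty is an affiliated vector of bits saying who is present.

The distribution comes from a branching process on a tree, with the buyers at the leaves. Some nodes are ``hot''. They are rare but fertile, and the two effects cancel, so a buyer who is present considers all patterns of hot ancestors equally likely. We give her one substitute for each of exponentially many patterns. A planner who sees the tree can serve her, but any particular substitute is almost certain to be too expensive.

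We give two extensions. First, for first-price auctions the loss is not a matter of equilibrium selection: a variant of the market has an equilibrium, and all of its equilibria are inefficient to the same degree. Second, if types are vectors and the whole matrix of item values is affiliated, the Price of Anarchy of both formats is $\Omega(n^{1/5})$. For first-price auctions this exceeds the $\Omega(n^{1/6})$ bound obtained in \cite{FFGL13} with no restriction on the correlation. We do not show that either growth rate is tight.

Finally, we give a positive answer for a different kind of restriction. Suppose that learning one bidder's type changes the marginal distributions of the other types by a bounded amount. Then the Price of Anarchy is constant for all subadditive valuations. This covers pairwise independent types, types with few dependencies each, and mixtures of a few product distributions with comparable weights.

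\paragraph{Related work}

Christodoulou, Kov\'acs and Schapira \cite{CKS08} began the study of the Bayesian Price of Anarchy of simultaneous second-price auctions, and Hassidim et al.\ \cite{HKMN11} treated the first-price format. For independent subadditive valuations, Feldman, Fu, Gravin and Lucier \cite{FFGL13} proved the bounds of $2$ and $4$ quoted above. The first of these is tight \cite{CKST16}.

The closest results to ours are the lower bounds for arbitrary correlation: $\Omega(n^{1/4})$ for second-price auctions, due to Bhawalkar and Roughgarden \cite{BR11}, and $\Omega(n^{1/6})$ for first-price auctions \cite{FFGL13}. From these constructions we take the devices of hiding a useful item among decoys, fixing prices with auxiliary bidders, and mixing in an atypical state. Our contribution is a way to hide items that is compatible with affiliation. Dobzinski, Nisan and Oren \cite{DNO14} show that for XOS bidders, arbitrary correlation defeats every simultaneous protocol with short messages. Their distribution is also built from random sets of fixed size.

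Some simpler auctions tolerate any correlation, including the Generalized Second Price auction \cite{LP11} and the single-item first-price auction \cite{ST13}. Eden et al.\ \cite{EFTZ20} study interdependent values, where a bidder's value depends on the signals of others. In this paper all values are private.

Our positive result follows a scheme used by Lucier and Paes Leme for position auctions \cite{LP10}: bound each bidder's payoff in terms of the threshold bids she faces, and then charge the thresholds to the winning bids. For the first step we use the deviation of \cite{FFGL13}. In the second step we replace independence by a second-moment estimate, as Caragiannis et al.\ \cite{CGLW21} do for posted prices under pairwise independence.

\section{Preliminaries}

There are $n$ bidders and $m$ items. A valuation is a monotone function $v$ on sets of items with $v(\emptyset)=0$. It is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. Bidder $i$ is \emph{unit-demand} if she has item values $v_{ij}$ and $v_i(S)=\max_{j\in S}v_{ij}$. For a vector $b$ indexed by items we write $b(S)=\sum_{j\in S}b_j$. Logarithms are in base $2$.

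Each bidder $i$ submits a bid $b_{ij}\ge0$ on each item $j$, and each item goes to a highest bidder. The winner pays her own bid in the \emph{first-price} auction, and the highest competing bid in the \emph{second-price} auction. Ties are broken independently on each item, by any fixed and possibly randomized rule that depends only on the bids for that item. Utility is value minus payments. The \emph{social welfare} $\SW$ is the total value of the bidders for the sets they win, and $\OPT$ is the largest total value of any allocation. A bid $b_i$ involves \emph{no overbidding} if $b_i(S)\le v_i(S)$ for every $S$.

\subsection{Bayesian setting}

Each bidder $i$ observes a type $t_i$ from a finite set, and her type determines her valuation. The type profile is drawn from a commonly known joint distribution. A strategy maps a type to a distribution over bid vectors, and bidders randomize independently. A strategy profile is a \emph{Bayes-Nash equilibrium} (BNE) if every bidder maximizes her expected utility conditional on her type.

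The \emph{Bayesian Price of Anarchy} of a class of distributions is the supremum of $\E[\OPT]/\E[\SW]$ over the distributions in the class and their equilibria. For second-price auctions we consider only equilibria without overbidding, as is standard. It will not matter whether overbidding is available as a deviation. The equilibria that we construct resist all deviations, and our upper bound uses only deviations without overbidding.

\subsection{Affiliation}

A random vector with values in a product of finite totally ordered sets is \emph{affiliated} if its probability mass function $f$ satisfies
\[
f(s\vee t)\,f(s\wedge t)\ \ge\ f(s)\,f(t)\qquad\text{for all } s,t,
\]
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. We use two standard facts \cite{KR80,MW82}.

\begin{itemize}
\item[(A1)] Call a transition matrix $P$ \emph{totally positive} (of order two) if $P(s,c)P(s',c')\ge P(s,c')P(s',c)$ whenever $s<s'$ and $c<c'$. Place random variables on a rooted forest. Draw the roots independently, and draw each child independently given its parent, through a totally positive matrix. Then the variables are affiliated.
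\item[(A2)] If $\theta$ is affiliated, and each $y_i$ is a nondecreasing function of a single coordinate of $\theta$, then $y$ is affiliated. A coordinate of $\theta$ may be used any number of times.
\end{itemize}

For (A1), the mass function is a product of factors that each satisfy the defining inequality. For (A2), the four functions theorem \cite{AD78} gives $f(X)f(Y)\le f(X\vee Y)f(X\wedge Y)$ for all sets $X,Y$, where $X\vee Y=\{s\vee t:s\in X,\,t\in Y\}$ and $X\wedge Y$ is defined likewise. The map $\theta\mapsto y$ commutes with $\vee$ and $\wedge$, so it suffices to take $X$ and $Y$ to be two of its fibers.

A market has \emph{affiliated signals} if each type $t_i$ is a number, the vector $(t_1,\dots,t_n)$ is affiliated, and each valuation is nondecreasing in its owner's type. A unit-demand market has \emph{affiliated values} if each bidder's type is her vector of item values, and the $nm$ entries of the matrix $(v_{ij})$ are affiliated. By (A2), affiliated signals always produce an affiliated matrix, so the first model is the more restrictive one.

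\section{Price of Anarchy under Affiliation}

Our goal in this section is the following lower bound.

\begin{theorem}\label{thm.main}
For all large $n$, there is a market with at most $n$ unit-demand bidders, at most $n$ items and affiliated binary signals, in which both auctions have a BNE without overbidding that satisfies
\[
\E[\OPT]\ \ge\ 2^{\sqrt{\log n}/15}\cdot\E[\SW].
\]
\end{theorem}

The proof has two parts. Lemma~\ref{lem.eq} gives conditions under which buyers decline to bid on the items that an optimal allocation would give them. Lemma~\ref{lem.tree} shows that these conditions can be met with affiliated signals.

Both lemmas concern markets of a special form. Fix an integer $a\ge2$ and let $q=1/(2a^2)$. A \emph{dealer market} has \emph{pool items}, \emph{reserve items}, and two kinds of unit-demand bidders.

\begin{itemize}
\item \emph{Dealers} come in pairs. The two dealers of a pair always have the same type, and they have the same value for one fixed item and no value for the others. Each pool item has one \emph{standing} pair, whose value is always $1/a$. Every other pair has value $0$ or $2$, depending on its type.
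\item \emph{Buyers} come in groups of size $a$, and each group has its own reserve item. An \emph{absent} buyer has the zero valuation. A \emph{present} buyer has value $2$ for her group's reserve item, value $1$ for each item on a \emph{list} of pool items, and value $0$ for all other items.
\end{itemize}

The \emph{price} of an item is the largest value that a dealer has for it. A pool item is \emph{cheap} if its price is less than $2$. A present buyer is \emph{busy} if her reserve item has price $2$, and \emph{quiet} if it has price $0$. We require the following for every buyer $i$ and every type $t_i$ with which she is present.

\begin{itemize}
\item[(C1)] Conditional on $t_i$, on $i$ being quiet, and on all prices, the other members of her group are present independently, each with probability $q$.
\item[(C2)] For every item $j$ on her list,
\[
\prob[\,i\text{ is quiet and }j\text{ is cheap}\mid t_i\,]\ \ge\ 2a\cdot\prob[\,i\text{ is busy and }j\text{ is cheap}\mid t_i\,].
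\]
\end{itemize}

Condition (C2) says that a low bid on a listed item succeeds mostly when the buyer does not need the item. Define
\[
W=\E\big[\,\text{sum of all prices}\ +\ 2\cdot(\text{number of quiet buyers})\,\big].
\]

\begin{lemma}\label{lem.eq}
In a dealer market satisfying (C1) and (C2), both auctions have a BNE without overbidding in which $\E[\SW]\le W$.
\end{lemma}

\begin{lemma}\label{lem.tree}
Let $k\ge6$ be an integer and let $a=2^k$. There is a dealer market with affiliated binary signals, at most $2^{220k^2}$ bidders and at most $2^{220k^2}$ items, which satisfies (C1), (C2) and
\[
\E[\OPT]\ \ge\ \frac{a}{7(6k+6)^2}\,W .
\]
\end{lemma}

Since $\sqrt{220}<15$, Theorem~\ref{thm.main} follows by taking $k=\lfloor\sqrt{(\log n)/220}\rfloor$.

\begin{proofof}{Lemma \ref{lem.eq}}
Let $h=(1-q)^{a-1}$ be the probability that a quiet buyer is the only member of her group who is present. Then $1-h\le aq=1/(2a)$.

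Every dealer bids her value on her item. A present buyer bids only on her reserve item. In the second-price auction she bids $2$. In the first-price auction she draws her bid from the continuous distribution function $F$ defined by
\[
\big(1-q+qF(\beta)\big)^{a-1}=\frac{2h}{2-\beta},\qquad 0\le\beta\le2(1-h).
\]
All other bids are $0$, so nobody overbids. An item with a positive price goes to a bidder whose value for it equals the price. Any other item creates value only if a quiet buyer wins it. Hence $\E[\SW]\le W$.

Dealers and absent buyers have utility $0$ and cannot do better, since each dealer's partner bids their common value. Now consider a present buyer. Her expected utility is $0$ when she is busy and, by (C1), $2h$ when she is quiet. Fix any alternative bid vector. We may assume that it is zero on the items she does not value.

When she is busy, an item of price $2$ costs her at least her value for it. So her utility is at most the number of cheap listed items that she wins.

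When she is quiet, condition on the prices and on the set of pool items that she wins. Let $\Pi$ be her total payment for these items. We claim that her expected utility is at most
\begin{equation}\label{eq.quiet}
2h-\Pi/2 .
\end{equation}
In the first-price auction, let $\beta$ be her bid on the reserve item and let $H$ be the probability that it wins. By the choice of $F$ we have $(2-\beta)H\le2h$. This proves the claim if she wins no pool item. Otherwise her expected utility is at most
\[
(2-\beta)H+(1-H)-\Pi\ \le\ 2h+(1-h)-\Pi .
\]
For $\beta>0$ this inequality holds because $H\ge h$, and for $\beta=0$ it holds because $H\le h$. In the second-price auction, with probability $1-h$ another buyer bids $2$ on the reserve item. The same two bounds follow: $2h$ if she wins no pool item, and $2h+(1-h)-\Pi$ otherwise. In the latter case $\Pi\ge1/a\ge2(1-h)$ in both auctions, which proves \eqref{eq.quiet}.

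Whenever a listed item $j$ is cheap, the competing bids on it are the same: the standing pair bids $1/a$ and everyone else bids $0$. Let $y_j$ be the probability that her bid wins against these bids. Each such win costs at least $1/a$. Her gain from deviating is therefore at most
\[
\sum_{j\text{ listed}}y_j\Big(\prob[\text{busy, $j$ cheap}\mid t_i]-\frac1{2a}\,\prob[\text{quiet, $j$ cheap}\mid t_i]\Big),
\]
which is nonpositive by (C2).
\end{proofof}

\begin{proofof}{Lemma \ref{lem.tree}}
Set
\[
D=6k+4,\qquad K=a2^D,\qquad B=4K^2 .
\]
We will use that $2^{D/2}=4a^3$ and $D+1\le a$.

\smallskip\noindent\emph{The tree.}
Take the complete $B$-ary tree with its root at depth $0$ and its leaves at depth $D+1$. Identify the nodes at depth $\ell$ with the sequences $u=(u_1,\dots,u_\ell)\in\Z_B^{\ell}$. Each node is in one of four ordered states,
\[
\text{dead}<\text{low}<\text{cold}<\text{hot}.
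\]
The root is cold. Given the state of a node, its children draw their states independently from the following table, with the remaining probability going to the dead state.
\[
\begin{array}{l|ccc}
\text{parent}\ \backslash\ \text{child}&\text{low}&\text{cold}&\text{hot}\\\hline
\text{dead}&0&0&0\\
\text{low}&2K/B&0&0\\
\text{cold}&2K/B&K/B&1/B\\
\text{hot}&2K^2/B&K^2/B&K/B
\end{array}
\]
For children that are leaves, the last column is replaced by zeros, so no leaf is hot. Each leaf carries one group of $a$ buyers. They are all present if the leaf is cold, present independently with probability $q$ if it is low, and all absent if it is dead.

These transitions are totally positive. As the parent's state rises, the probability of a dead child weakly falls and each entry of the table weakly rises. This gives the required inequality whenever one of the two columns is the dead state. Within the table, the last two rows are proportional, and the first two rows vanish outside the first column, which gives the remaining cases. The transition from a leaf to a buyer has two outcomes and is monotone, so it is totally positive too. By (A1), the node states and the buyers' presence bits are jointly affiliated.

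\smallskip\noindent\emph{Patterns.}
Every ancestor of a cold leaf is cold or hot. The \emph{pattern} of a cold leaf is the vector $z\in\{0,1\}^D$ in which $z_\ell=1$ if its ancestor at depth $\ell$ is hot. For any $z\in\{0,1\}^D$, put $z_0=z_{D+1}=0$ and
\[
\mu_\ell(z)=K^{1+z_{\ell-1}-z_\ell}\in\{1,K,K^2\},\qquad \ell=1,\dots,D+1 .
\]
Each $\mu_\ell(z)$ divides $B$, and step $\ell$ of a path with pattern $z$ has transition probability $\mu_\ell(z)/B$. The products telescope:
\begin{equation}\label{eq.tel}
\mu_1(z)\cdots\mu_\ell(z)=K^{\ell-z_\ell}.
\end{equation}
Thus a given leaf is cold with pattern $z$ with probability $\omega=(K/B)^{D+1}$, which does not depend on $z$. The expected number of cold leaves is $\Lambda=2^DK^{D+1}$.

\smallskip\noindent\emph{Items and dealers.}
Let $\Sigma$ be the set of vectors in $\{0,1\}^D$ with exactly $D/2$ ones. For $\sigma\in\Sigma$, the \emph{$\sigma$-address} of a node $u$ at depth $\ell$ is
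\[
\big(u_1\bmod\mu_1(\sigma),\ \dots,\ u_\ell\bmod\mu_\ell(\sigma)\big).
\]
There is a pool item $(\sigma,c,s)$ for each $\sigma\in\Sigma$, each of the $K^{D+1}$ possible $\sigma$-addresses $c$ of a leaf, and each $s\in\{1,\dots,a\}$. So there are $|\Sigma|\,aK^{D+1}\le a\Lambda$ pool items. The list of the $s$-th buyer at leaf $u$ has one item for each $\sigma\in\Sigma$, namely the item $(\sigma,c,s)$ in which $c$ is the $\sigma$-address of $u$.

A node at depth $\ell\in\{1,\dots,D\}$ \emph{guards} the item $(\sigma,c,s)$ if $\sigma_\ell=0$ and its $\sigma$-address is a prefix of $c$. For each node and each item that it guards, there is a pair of dealers who value the item at $2$ when the node is hot. For each leaf, there is a pair who value its reserve item at $2$ when the leaf is cold. Otherwise these pairs have value $0$. Every pool item also has its standing pair.

A bidder's signal is the bit saying whether her valuation is nonzero. Each signal is a nondecreasing function of one node state or one presence bit. By (A2), the signals are affiliated.

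There are at most $2B^{D+1}$ nodes and at most $2B^{D+1}$ items. Counting the standing pairs with the root, there is at most one pair of dealers for each node and item. So there are at most $9B^{2D+2}$ bidders, and the logarithm of this number is at most $(12k+10)(14k+10)+4\le220k^2$.

\smallskip\noindent\emph{Most items are cheap.}
By \eqref{eq.tel}, a node at depth $\ell\le D$ is hot with probability $2^{\ell-1}K^{\ell-1}/B^\ell$. If $\sigma_\ell=0$, then \eqref{eq.tel} also shows that the item $(\sigma,c,s)$ has exactly $(B/K)^\ell$ guards at depth $\ell$. So every pool item $j$ satisfies
\begin{equation}\label{eq.cheap}
\prob[\text{some guard of $j$ is hot}]\ \le\ \sum_{\ell=1}^D\frac{2^{\ell-1}}{K}\ \le\ \frac1a .
\end{equation}

\smallskip\noindent\emph{Conditions (C1) and (C2).}
Prices are determined by the node states. Given these states, the buyers at a low leaf are present independently with probability $q$. This is (C1).

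For (C2), fix a buyer $i$ and an item $j=(\sigma,c,s)$ on her list. Her ancestor at depth $\ell$ guards $j$ whenever $\sigma_\ell=0$. So if she is busy and $j$ is cheap, the pattern $z$ of her leaf satisfies $z\le\sigma$ coordinatewise. There are $2^{D/2}$ such patterns, and hence
\begin{equation}\label{eq.busy}
\prob[\,i\text{ is busy and $j$ is cheap}\,]\le2^{D/2}\omega .
\end{equation}
Next consider the event that she is present and every node on her path below the root is low. It has probability $q(2K/B)^{D+1}=2^{D+1}\omega q$. On this event, the subtree of her depth-one ancestor contains no hot node, and the other subtrees of the root keep their original distribution. By \eqref{eq.cheap}, item $j$ is then cheap with conditional probability at least $1/2$. Therefore
\[
\prob[\,i\text{ is quiet and $j$ is cheap}\,]\ \ge\ 2^D\omega q\ =\ 2a\cdot2^{D/2}\omega .
\]
She is present with only one type, so this inequality and \eqref{eq.busy} give (C2).

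\smallskip\noindent\emph{An upper bound on $W$.}
By \eqref{eq.cheap}, a pool item has expected price at most $3/a$, so the pool contributes at most $3\Lambda$. The reserve items contribute $2\Lambda$.

To count the low leaves, classify them by the depth $\ell\in\{1,\dots,D+1\}$ of the first low node on their path. For each choice of $z_1,\dots,z_{\ell-1}$, the expected number of such first low nodes is $K^{\ell-1-z_{\ell-1}}\cdot2K^{1+z_{\ell-1}}=2K^\ell$. Summing over the $2^{\ell-1}$ choices gives $(2K)^\ell$. Each of these nodes has $(2K)^{D+1-\ell}$ low leaves in its subtree in expectation. The expected number of low leaves is thus $(D+1)(2K)^{D+1}=2(D+1)\Lambda$, and
\begin{equation}\label{eq.count}
\E[\text{number of quiet buyers}]\ \le\ 2(D+1)\Lambda\cdot aq .
\end{equation}
The right side equals $(D+1)\Lambda/a\le\Lambda$. Altogether, $W\le7\Lambda$.

\smallskip\noindent\emph{A lower bound on the optimum.}
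Fix $\sigma\in\Sigma$ and a $\sigma$-address $c$ of a leaf. Let $X$ be the number of cold leaves with pattern $\sigma$ and $\sigma$-address $c$. Then $X$ is the size of generation $D+1$ of a branching process started from the root. The offspring distribution at step $\ell$ is binomial, with $B/\mu_\ell(\sigma)$ trials and success probability $\mu_\ell(\sigma)/B$. It has mean $1$ and variance at most $1$. Hence every generation has mean $1$, and each step adds at most $1$ to the variance. By the Cauchy--Schwarz inequality,
\[
\prob[X\ge1]\ \ge\ \frac{(\E X)^2}{\E[X^2]}\ \ge\ \frac1{D+2}.
\]
Whenever $X\ge1$, choose one of these leaves and give the items $(\sigma,c,1),\dots,(\sigma,c,a)$ to its $a$ buyers. Do this for every pair $(\sigma,c)$. No leaf is chosen twice, since a cold leaf determines both $\sigma$ and $c$. As $|\Sigma|\ge2^D/(D+1)$, we obtain
\begin{equation}\label{eq.opt}
\E[\OPT]\ \ge\ \frac{|\Sigma|\,aK^{D+1}}{D+2}\ \ge\ \frac{a\Lambda}{(D+2)^2}.
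\end{equation}
Together with $W\le7\Lambda$, this proves the lemma.
\end{proofof}

\subsection{Price of Stability}

Theorem~\ref{thm.main} leaves open the possibility that the bidders could coordinate on a better equilibrium. For first-price auctions we can exclude this. We arrange that a buyer is sometimes the only buyer in the market, and must then pay for every substantial bid that she places.

\begin{theorem}\label{thm.pos}
For all large $n$, there is a market with at most $n$ unit-demand bidders, at most $n$ items and affiliated binary signals, in which the first-price auction has a BNE and every BNE satisfies $\E[\OPT]\ge2^{\sqrt{\log n}/15}\cdot\E[\SW]$.
\end{theorem}

We need two elementary facts. The second is the usual argument for Bertrand competition.

\begin{lemma}\label{lem.bertrand}
In any BNE of the first-price auction with unit-demand bidders, the following hold almost surely.
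\begin{itemize}
\item[(i)] No bidder wins an item with a bid above her value for it.
\item[(ii)] Suppose that two bidders always have the same type, and that this type gives both of them value $w$ for item $j$ and no value for other items. Then the winning bid on $j$ is at least $w$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let the bidder replace every bid above her value for the item by $0$. This never lowers her utility, and it raises her utility whenever such a bid would have won.

For (ii), condition on the common type. The two bids on $j$ are then independent of each other and of all other bids. By (i), the two bidders pay nothing for other items. Suppose that the winning bid is below $w$ with positive probability. Then each of the two can earn positive utility. So for some $\delta>0$, almost every bid that either of them uses wins with probability at least $\delta$.

Let $\beta<w$ be the larger of the lower endpoints of their two bid distributions. Bids below $\beta$ never win, so both endpoints equal $\beta$. Considering bids of the first bidder that approach $\beta$, we see that with probability at least $\delta$ the second bids exactly $\beta$ and no third bidder bids more. The same holds with the roles exchanged. So with positive probability they tie for the highest bid at $\beta$. One of them loses this tie with positive probability, and she gains by bidding slightly more than $\beta$. This is a contradiction.
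\end{proof}

\begin{proofof}{Theorem \ref{thm.pos}}
Take the market used for Theorem~\ref{thm.main}, let $\varepsilon=1/n$, and make three changes.
\begin{itemize}
\item The root is cold with probability $\varepsilon$, and low otherwise.
\item The standing dealers observe whether the root is cold. Their value is $1/a$ if it is, and $\varepsilon/a$ otherwise.
\item Buyers at a low leaf are present with probability $q=\varepsilon/(2a^2)$.
\end{itemize}
The signals remain binary and affiliated, by (A1) and (A2). When the root is low, no node is cold or hot.

Let $\gamma=\varepsilon2^{D/2}\omega$. By \eqref{eq.busy}, the probability that a given buyer is busy and a given listed item is cheap is at most $\gamma$. Call a buyer \emph{alone} if the root is low and she is the only buyer present. Such a buyer is quiet. She is alone with probability at least
\begin{equation}\label{eq.alone}
(1-\varepsilon)\,2^{D+1}\omega q\,(1-nq)\ \ge\ 2^D\omega q\ =\ 2a\gamma .
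\end{equation}

\smallskip\noindent\emph{Existence.}
Use the first-price strategies of Lemma~\ref{lem.eq} with the new value of $q$. Dealers and absent buyers best respond as before. Every pool item costs at least $\varepsilon/a=2aq\ge2(1-h)$, so \eqref{eq.quiet} still holds. Suppose that a buyer, when present, deviates to a vector with $\kappa$ bids of at least $1/a$ on listed items. Her unconditional expected gain from the states where she is busy is at most $\gamma\kappa$. When she is alone, all $\kappa$ bids win, so $\Pi\ge\kappa/a$. By \eqref{eq.quiet} and \eqref{eq.alone}, she loses at least $\gamma\kappa$ in the states where she is quiet. So the profile is a BNE.

\smallskip\noindent\emph{Inefficiency.}
Fix any BNE. With positive probability the root is low and no buyer is present. Every bidder then has her lower signal, and no item value exceeds $\varepsilon/a$. By Lemma~\ref{lem.bertrand}(i), a bidder with her lower signal almost surely bids at most $\varepsilon/a$ on each item. Hence a buyer who is alone wins every item on which she bids at least $1/a$.

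For buyer $i$, let $Q_i$ be the probability that she is quiet. Let $\kappa_i$ be the expected number of listed items on which she bids at least $1/a$, given that she is present. By Lemma~\ref{lem.bertrand}(ii), every item sells for at least its price. So when she is busy, her utility is at most the number of cheap listed items that she wins, and each of these requires a bid of at least $1/a$. The expected number of such wins is at most $\gamma\kappa_i$. When she is quiet her value is at most $2$, and by \eqref{eq.alone} her expected payment from being alone is at least $2\gamma\kappa_i$. Her expected utility when present is nonnegative, so
\[
0\le\gamma\kappa_i+2Q_i-2\gamma\kappa_i,\qquad\text{that is,}\qquad\gamma\kappa_i\le2Q_i .
\]

An item is worth at most its price to its winner, unless the winner is a quiet buyer or the item is a cheap listed item won by a busy buyer. Therefore
\[
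\E[\SW]\ \le\ \E[\text{sum of all prices}]+\sum_i(2Q_i+\gamma\kappa_i)\ \le\ \E[\text{sum of all prices}]+4\sum_iQ_i .
\]
The expected sum of prices is at most $5\Lambda$ given a cold root, and at most $\varepsilon\Lambda$ given a low root. So it is at most $6\varepsilon\Lambda$ overall. A low root has $2\Lambda$ low leaves in expectation, so \eqref{eq.count} remains valid and gives $\sum_iQ_i\le\varepsilon\Lambda$. Thus $\E[\SW]\le10\varepsilon\Lambda$. By \eqref{eq.opt}, $\E[\OPT]\ge\varepsilon a\Lambda/(D+2)^2$. The ratio is at least $2^k/(10(6k+6)^2)$, which suffices for large $n$.
\end{proofof}

\subsection{Affiliated Values}

When types are vectors, a buyer's list can itself be random, and a simpler construction gives a polynomial bound. Its only common causes are a popularity bit for each item and one shock to the whole market.

\begin{theorem}\label{thm.matrix}
With at most $n$ unit-demand bidders, at most $n$ items and affiliated values, the Bayesian Price of Anarchy of both auctions is $\Omega(n^{1/5})$.
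\end{theorem}

\begin{proof}
We first build a dealer market, and then modify it to make the values affiliated. Fix $a\ge2$, and let $q=1/(2a^2)$ and $N=4a^5$. There are $N$ pool items and $N$ buyers, in $N/a$ groups.

Each pool item $j$ has an independent bit $G_j$, equal to $1$ with probability $1/a$. Let $X_{ij}=\max\{G_j,X'_{ij}\}$, where the $X'_{ij}$ are independent bits of mean $1/N$. The list of buyer $i$ is $\{j:X_{ij}=1\}$. Independently of these variables, a bit $Z$ equals $1$ with probability $1/a$. If $Z=0$, all buyers are present. If $Z=1$, they are present independently with probability $q$. Let $Y_i$ indicate that buyer $i$ is absent.

Besides its standing pair, pool item $j$ has a pair of dealers with value $2G_j$. Each reserve item has a pair with value $2$. All of these non-standing dealers are absent, meaning that their values are replaced by $0$, when $Z=1$.

A present buyer is busy if $Z=0$ and quiet if $Z=1$, so (C1) holds. Condition on her list and fix an item $j$ on it. The probability that she is busy and $j$ is cheap is at most
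\[
\prob[G_j=0\mid X_{ij}=1]\ \le\ \frac aN=\frac1{4a^4}.
\]
The probability that she is quiet is $q/a=1/(2a^3)$, and in that case every pool item is cheap. This gives (C2), so Lemma~\ref{lem.eq} provides an equilibrium.

We now replace absence by a better opportunity elsewhere. Every bidder who can be absent keeps, in all states, the values that she would have if present. She also gets a new \emph{private item} and a new \emph{rival}, who values only that item. In the states where she used to be absent, she values the private item at $4$ and her rival values it at $1$. In all other states they both value it at $0$.

The variables $Z$, $Y_i$, $G_j$ and $X_{ij}$ form a forest of stars with monotone binary transitions, so they are affiliated by (A1). Every entry of the new value matrix is a nondecreasing function of one of them. By (A2), the values are affiliated.

Keep all bids on the original items as before. A formerly absent bidder bids $1$ on her private item, and her rival bids uniformly on $[0,1]$. All other bids on private items are $0$. The rival cannot gain against a bid of $1$. The owner's value is $4$ if she wins the private item, and at most $2$ otherwise. In the first-price auction, bidding $\beta\le1$ on it therefore yields at most $2+\beta(2-\beta)\le3$, and bidding more than $1$ yields less than $3$. Her current utility is $3$. In the second-price auction, the private item adds at least $2$ to her value and costs at most $1$, so winning it surely and paying for nothing else is optimal. The remaining types face the same problem as before. So we have a BNE without overbidding.

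At most $4N$ bidders can be absent, so the market has at most $10N$ bidders and at most $6N$ items. Given $Z=0$, the welfare is the sum of the prices, whose expectation is at most $5N/a$. Given $Z=1$, the welfare is at most $4$ per item. Hence $\E[\SW]\le29N/a$.

Finally, the isolated edges of the bipartite graph $\{(i,j):X'_{ij}=1\}$ match buyers to listed items. So
\[
\E[\OPT]\ \ge\ N(1-1/N)^{2(N-1)}\ \ge\ N/e^2 .
\]
The ratio is at least $a/(29e^2)$, and we may take $a=\lfloor(n/40)^{1/5}\rfloor$.
\end{proof}

\section{Towards a Characterization of Harmless Correlation}

Affiliation restricts the direction of dependence but not its strength. In the markets above, one bidder's type carries a great deal of information about many others. We now show that limiting this effect is enough for a constant bound, whatever the direction of the dependence.

Let $\rho\ge1$ and $\eta\ge0$. We say that a type distribution has \emph{$(\rho,\eta)$-bounded influence} if, for every bidder $r$, every type $t_r$, and all functions $f_i$ with values in $[0,1]$,
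\begin{equation}\label{eq.infl}
\E\Big[\sum_{i\ne r}f_i(t_i)\ \Big|\ t_r\Big]\ \le\ \rho\sum_{i\ne r}\E[f_i(t_i)]+\eta .
\end{equation}
This condition involves only the joint distributions of pairs of types. It holds in each of the following cases.
\begin{itemize}
\item The types are pairwise independent. Here $(\rho,\eta)=(1,0)$.
\item Conditioning on any one type moves the marginals of the others by total variation distances that sum to at most $\eta$. Here $\rho=1$. Bounds of this form are the usual route to spectral independence \cite{ALO20}. In particular, this case applies if each type is pairwise independent of all but $\eta$ of the others.
\item The types are independent given a hidden state, each value of which has probability at least $1/\rho$. Here $\eta=0$, because conditioning on the state raises the expectation of a nonnegative variable by a factor of at most $\rho$.
\end{itemize}

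\begin{theorem}\label{thm.upper}
Suppose that valuations are subadditive and the type distribution has $(\rho,\eta)$-bounded influence. Let $C=(\rho+\eta)(1+\eta)+\rho$. Then the Bayesian Price of Anarchy is at most $2C$ for the first-price auction, and at most $2C+2$ for the second-price auction.
\end{theorem}

For pairwise independent types the two bounds are $4$ and $6$. The proof uses the following lemma of Feldman et al.\ \cite{FFGL13}. We repeat their argument in order to account for ties.

\begin{lemma}\label{lem.ffgl}
Consider a bidder with subadditive valuation $v$ who faces a random vector $p$ of highest competing bids, with finite mean. For every set $S$ and every $\delta>0$, she has a randomized bid without overbidding whose expected utility, in either auction, is at least $v(S)/2-\E[p(S)]-\delta$.
\end{lemma}

\begin{proof}
Draw an independent copy $p'$ of $p$, and put $y_j=p'_j+\delta/m$. Let $T\subseteq S$ be an inclusion-maximal set with $v(T)\le y(T)$. Bid $y$ on $S\setminus T$ and $0$ elsewhere. If a set $R\subseteq S\setminus T$ had $y(R)>v(R)$, then by subadditivity $T\cup R$ would contradict the maximality of $T$. So there is no overbidding.

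Let $A=\{j\in S:p'_j\ge p_j\}$. The bidder wins all of $A\setminus T$ and pays at most $y(S\setminus T)$. Her utility is thus at least $v(A)-v(T)-y(S\setminus T)\ge v(A)-y(S)$. Exchanging $p$ and $p'$ gives a set with the same distribution as $A$, and the two sets cover $S$. Hence $\E[v(A)]\ge v(S)/2$.
\end{proof}

\begin{proofof}{Theorem \ref{thm.upper}}
Fix a BNE, and fix an optimal allocation $(S_1,\dots,S_n)$ for each type profile. Write
\[
x_{ij}(t_i)=\prob[\,j\in S_i\mid t_i\,],\qquad p_{ij}=\max_{r\ne i}b_{rj},\qquad p_j=\max_rb_{rj}.
\]
Note that $\sum_i\E[x_{ij}(t_i)]\le1$ for each item $j$. Let $U\ge0$ be the total expected utility, and let $P=\sum_j\E[p_j]$. In the first-price auction, $U+P=\E[\SW]$. In the second-price auction, $U\le\E[\SW]$, and $P\le\E[\SW]$ because nobody overbids. It therefore suffices to prove that
\begin{equation}\label{eq.goal}
U+CP\ \ge\ \tfrac12\E[\OPT].
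\end{equation}

Given $t_i$, bidder $i$ can draw a fresh set from the conditional distribution of $S_i$, and bid for it as in Lemma~\ref{lem.ffgl} against the conditional distribution of the competing bids. This deviation is not profitable. Summing over bidders and letting $\delta\to0$ gives
\begin{equation}\label{eq.dev}
U\ \ge\ \tfrac12\E[\OPT]-\sum_j\sum_i\E[x_{ij}(t_i)\,p_{ij}].
\end{equation}

Fix an item $j$ and a level $\tau\ge0$. Let $A_r=\one\{b_{rj}>\tau\}$, let $X=\sum_rA_r$, and let $\lambda=\E[X]$. Given $t_r$, the variable $A_r$ is independent of the other types and bids. We have $\one\{p_{ij}>\tau\}\le\sum_{r\ne i}A_r$, so \eqref{eq.infl} with $f_i=x_{ij}$ gives
\begin{equation}\label{eq.first}
\sum_i\E\big[x_{ij}(t_i)\one\{p_{ij}>\tau\}\big]\ \le\ \min\Big\{1,\ \sum_r\E\Big[A_r\sum_{i\ne r}x_{ij}(t_i)\Big]\Big\}\ \le\ \min\{1,(\rho+\eta)\lambda\}.
\end{equation}
Applying \eqref{eq.infl} with $f_i(t_i)=\E[A_i\mid t_i]$ gives $\E[X^2]\le\lambda(1+\eta+\rho\lambda)$. By the Cauchy--Schwarz inequality,
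\begin{equation}\label{eq.second}
\prob[p_j>\tau]=\prob[X\ge1]\ \ge\ \frac{\lambda}{1+\eta+\rho\lambda}.
\end{equation}
Moreover,
\[
\min\{1,(\rho+\eta)\lambda\}\cdot(1+\eta+\rho\lambda)\ \le\ (\rho+\eta)\lambda(1+\eta)+\rho\lambda\ =\ C\lambda .
\]
So \eqref{eq.first} and \eqref{eq.second} imply $\sum_i\E[x_{ij}(t_i)\one\{p_{ij}>\tau\}]\le C\,\prob[p_j>\tau]$. Integrating over $\tau$ and summing over $j$ bounds the double sum in \eqref{eq.dev} by $CP$. This proves \eqref{eq.goal}.
\end{proofof}

Our results decide whether affiliation gives a bounded Price of Anarchy, but they do not determine its rate of growth. In the tree of Lemma~\ref{lem.tree}, each level multiplies the welfare gap by a constant, while it multiplies the size of the market by a power of the final gap. This is why the bound is $2^{\Omega(\sqrt{\log n})}$ and not polynomial. We leave open whether one-dimensional affiliated signals always give a Price of Anarchy of $n^{o(1)}$ for unit-demand bidders. By Theorem~\ref{thm.matrix}, affiliated values do not.

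\begin{thebibliography}{99}

\bibitem{AD78} R.~Ahlswede and D.~E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 43:183--185, 1978.

\bibitem{ALO20} N.~Anari, K.~Liu, and S.~Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. In \emph{FOCS}, 2020.

\bibitem{BR11} K.~Bhawalkar and T.~Roughgarden. Welfare guarantees for combinatorial auctions with item bidding. In \emph{SODA}, 2011.

\bibitem{CGLW21} I.~Caragiannis, N.~Gravin, P.~Lu, and Z.~Wang. Relaxing the independence assumption in sequential posted pricing, prophet inequality, and random bipartite matching. In \emph{WINE}, 2021.

\bibitem{CKS08} G.~Christodoulou, A.~Kov\'acs, and M.~Schapira. Bayesian combinatorial auctions. In \emph{ICALP}, 2008.

\bibitem{CKST16} G.~Christodoulou, A.~Kov\'acs, A.~Sgouritsa, and B.~Tang. Tight bounds for the price of anarchy of simultaneous first-price auctions. \emph{ACM Transactions on Economics and Computation}, 4(2), 2016.

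\bibitem{DNO14} S.~Dobzinski, N.~Nisan, and S.~Oren. Economic efficiency requires interaction. In \emph{STOC}, 2014.

\bibitem{EFTZ20} A.~Eden, M.~Feldman, I.~Talgam-Cohen, and O.~Zviran. Price of anarchy of simple auctions with interdependent values. arXiv:2011.00498, 2020.

\bibitem{FFGL13} M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier. Simultaneous auctions are (almost) efficient. In \emph{STOC}, 2013. Full version at arXiv:1209.4703.

\bibitem{HKMN11} A.~Hassidim, H.~Kaplan, Y.~Mansour, and N.~Nisan. Non-price equilibria in markets of discrete goods. In \emph{EC}, 2011.

\bibitem{KR80} S.~Karlin and Y.~Rinott. Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. \emph{Journal of Multivariate Analysis}, 10(4):467--498, 1980.

\bibitem{LP10} B.~Lucier and R.~Paes Leme. Improved social welfare bounds for GSP at equilibrium. arXiv preprint, 2010.

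\bibitem{LP11} B.~Lucier and R.~Paes Leme. GSP auctions with correlated types. In \emph{EC}, 2011.

\bibitem{MW82} P.~R. Milgrom and R.~J. Weber. A theory of auctions and competitive bidding. \emph{Econometrica}, 50(5):1089--1122, 1982.

\bibitem{RST17} T.~Roughgarden, V.~Syrgkanis, and \'E.~Tardos. The price of anarchy in auctions. \emph{Journal of Artificial Intelligence Research}, 59:59--101, 2017.

\bibitem{ST13} V.~Syrgkanis and \'E.~Tardos. Composable and efficient mechanisms. In \emph{STOC}, 2013.

\end{thebibliography}

\end{document}
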